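\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,hyperref}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\tp}[1]{\prescript{t}{}{#1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\defi}{def}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Bounds for theta sums on submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

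\begin{abstract}
Marklof and Welsh bounded theta sums in $n$ variables by $M^{n/2}\psi(\log M)$ for Lebesgue almost every quadratic form, provided that $\sum\psi(k)^{-2n-2}$ converges. We show that this series decides the growth of theta sums at almost every point of any $C^2$ submanifold of quadratic forms whose tangent spaces satisfy an algebraic condition. The condition holds for all submanifolds of codimension at most $n-2$, which is best possible, and for generic tangent spaces of dimension three or more. We also compute the Hausdorff dimension of the set of forms whose theta sums exceed a given power of $M$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\Sym$ be the space of real symmetric $n\times n$ matrices, of dimension $N=\frac12n(n+1)$, and write $\e(z)=\e^{2\pi\mathrm{i}z}$. The theta sum with cut-off function $f$ is
\begin{equation}
\theta_f(M,X,\bm x,\bm y)=\sum_{\bm m\in\Z^n}f\big(M^{-1}(\bm m+\bm x)\big)\,\e\big(\tfrac12\bm mX\tp{\bm m}+\bm m\tp{\bm y}\big),
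\end{equation}
where $M\ge1$, $X\in\Sym$ and $\bm x,\bm y\in\R^n$ are row vectors. We take $f$ to be a Schwartz function or the characteristic function of a box $\mathcal B=(0,b_1)\times\dots\times(0,b_n)$. In the second case we write $\theta_{\mathcal B}$.

Let $\psi:[0,\infty)\to[1,\infty)$ be increasing. Marklof and Welsh \cite{MW1} proved that if
\begin{equation}\label{eq:series}
\sum_{k\ge0}\psi(k)^{-(2n+2)}
\end{equation}
converges, then Lebesgue almost every $X$ satisfies
\begin{equation}\label{eq:bound}
\theta_f(M,X,\bm x,\bm y)=O\big(M^{\frac n2}\psi(\log M)\big)
\end{equation}
uniformly in $\bm x$ and $\bm y$. This sharpened a bound of Cosentino and Flaminio \cite{CF}, and for $n=1$ it is the optimal bound of Fiedler, Jurkat and K\"orner \cite{FJK}. The theorem requires all $N$ coefficients of $X$ to vary freely. It gives no information once a single relation, such as $X_{11}=0$ or $\det X=1$, is imposed. We show that three free parameters are usually enough.

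In $G=\mathrm{Sp}(n,\R)$ put
\begin{equation}
u(X)=\begin{pmatrix}I&X\\0&I\end{pmatrix},\qquad a_t=\begin{pmatrix}2^{-t/2}I&0\\0&2^{t/2}I\end{pmatrix}.
\end{equation}
All representations of $G$ act on the right. Call a linear subspace $V\subset\Sym$ \emph{expanding} if, in every finite-dimensional representation of $G$ without nonzero fixed vectors, each vector fixed by $u(V)$ is a sum of eigenvectors of $a_1$ with eigenvalue greater than $1$. This notion goes back to Shah and Weiss \cite{SW}, see also Shi \cite{Shi}. Lemma \ref{lem:jordan} gives an elementary sufficient condition. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\mathcal M\subset\Sym$ be a $C^2$ submanifold whose tangent space is expanding at almost every point, and let $\psi:[0,\infty)\to[1,\infty)$ be increasing. For almost every $X$ with respect to the volume measure of $\mathcal M$, the following hold.
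\begin{enumerate}
\item[(i)] If \eqref{eq:series} converges, then for every $b>0$
\begin{equation}
\theta_{\mathcal B}(M,X,\bm x,\bm y)=O_{X,b}\big(M^{\frac n2}\psi(\log M)\big)
\end{equation}
uniformly in $M\ge1$, $\bm x,\bm y\in\R^n$ and $b_1,\dots,b_n\in(0,b]$. The same bound holds for every Schwartz function $f$, with a constant depending on $X$ and $f$.
\item[(ii)] If \eqref{eq:series} diverges, then for every box and every nonzero Schwartz function,
\begin{equation}
\limsup_{M\to\infty}\ \sup_{\bm x,\bm y}\frac{|\theta_f(M,X,\bm x,\bm y)|}{M^{\frac n2}\psi(\log M)}=\infty .
\end{equation}
\end{enumerate}
\end{theorem}

For $\mathcal M=\Sym$, part (i) contains theorems 1.1 and 1.2 of \cite{MW1}. The next theorem describes how far the hypothesis reaches.

\begin{theorem}\label{thm:which}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] Every subspace of codimension at most $n-2$ is expanding. Thus theorem \ref{thm:main} applies to every $C^2$ submanifold of codimension at most $n-2$. Its conclusion fails on a linear subspace of codimension $n-1$.
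\item[(ii)] For $3\le m\le N$, the expanding subspaces of dimension $m$ include a nonempty Zariski open subset of the Grassmannian. A subspace is expanding if it contains $I$, a diagonal matrix with distinct diagonal entries, and a matrix with no zero entry.
\item[(iii)] If $\dim V\le2$ and $V$ contains a positive definite matrix, then the conclusion of theorem \ref{thm:main} fails on $AV\tp A$ for some $A\in\mathrm{GL}(n,\R)$.
\end{enumerate}
\end{theorem}

No curvature or Diophantine hypothesis appears in (i). For $n\ge3$ it covers all $C^2$ hypersurfaces, rational hyperplanes included. This is unlike classical Diophantine approximation on manifolds \cite{KM98,BY}, where rational hyperplanes are always exceptional. By (ii), the sums with phase
\begin{equation}
\tfrac12\bm mX_0\tp{\bm m}+s_1\sum_im_i^2+s_2\sum_i i\,m_i^2+s_3\Big(\sum_im_i\Big)^2+\bm m\tp{\bm y}
\end{equation}
obey the test \eqref{eq:series} for \emph{every} $X_0$ and almost every $(s_1,s_2,s_3)\in\R^3$, however large $n$ is. The class of expanding subspaces is invariant under $V\mapsto AV\tp A$, and (iii) shows that no Zariski open condition with this invariance can work in dimension one or two. We expect the test to hold on suitably curved curves and surfaces as well, but we do not prove this.

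Theorem \ref{thm:main} cannot be obtained by bounding the dimension of the exceptional set, as our last result shows.

\begin{theorem}\label{thm:dim}
Fix a box $\mathcal B$ and $0<\alpha\le\frac n2$. The set of $X\in\Sym$ with
\begin{equation}\label{eq:alpha}
\limsup_{M\to\infty}\frac{\log\sup_{\bm x,\bm y}|\theta_{\mathcal B}(M,X,\bm x,\bm y)|}{\log M}\ge\frac n2+\alpha
\end{equation}
has Hausdorff dimension $N-(n+1)\alpha$.
\end{theorem}

For one-variable results of this kind see Baker, Chen and Shparlinski \cite{BCS}. The sequel \cite{MW2} to \cite{MW1} improves \eqref{eq:bound} for almost every pair $(X,\bm y)$, again with respect to Lebesgue measure. The closest work on restricted families of forms is by Griffin, Marklof and Osman \cite{GMO}, who prove limit laws for theta sums over all forms, over diagonal forms and along lines through the origin.

The proof in \cite{MW1} thickens an open set of matrices $X$ to an open subset of $G$, which is impossible on a proper submanifold. We use instead an equidistribution estimate with a power saving that is uniform in the tangent space. Its proof follows the scheme of Lindenstrauss, Mohammadi and Wang \cite{LMW} and of B\'enard, He and Zhang \cite{BHZ}: first obtain almost full dimension at a small scale, then apply the spectral gap in the manner of Venkatesh \cite{V}. The control of dimension by random anisotropic boxes and inequalities of Brascamp--Lieb type comes from B\'enard and He \cite{BH1,BH2}, see also Lin \cite{Lin}, and the multiscale use of entropy comes from Hochman \cite{Ho}. In our setting the gain in dimension is supplied by smoothness along the tangent space, so no closing lemma or sum-product theorem is needed.

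Section \ref{sec:group} compares theta sums with a height function. It includes a monotonicity property which disposes of the very thin pieces of a box. Section \ref{sec:expanding} contains the linear algebra of expanding subspaces, and section \ref{sec:equi} the equidistribution estimate. The three theorems are proved in section \ref{sec:proofs}.

\section{The symplectic group and theta sums}\label{sec:group}

\subsection{The homogeneous space}

Let $\Gamma=\mathrm{Sp}(n,\Z)$ and $\Omega=\Gamma\backslash G$, with invariant probability measure $\mu$. The Lie algebra $\g$ has dimension $d=n(2n+1)$, and $G$ acts on it by $\xi\cdot g=g^{-1}\xi g$. We have $\g=\g_-\oplus\g_0\oplus\g_+$, where $a_t$ acts on the summands by $2^{-t},1,2^t$. We identify $\g_+$ with $\Sym$. A Euclidean norm on $\g$ gives a left invariant metric on $G$ and hence a metric on $\Omega$. We write $\|F\|_{\Lip}$ for the sum of $\sup|F|$ and the Lipschitz constant of $F$.

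The action of $G$ on $\Omega$ is exponentially mixing \cite[section 3]{KM99}: there are $\delta\in(0,1)$ and an $L^2$ Sobolev norm such that for all $g\in G$
\begin{equation}\label{eq:mixing}
\int F(z)F'(zg)\dd\mu(z)=\mu(F)\mu(F')+O\big(\|g\|^{-\delta}\|F\|_{\mathrm{Sob}}\|F'\|_{\mathrm{Sob}}\big).
\end{equation}
Smoothing by convolution and decreasing $\delta$, we may assume that \eqref{eq:mixing} also holds with Lipschitz norms.

Let $h(\Gamma g)\gg1$ be the reciprocal of the length of a shortest nonzero vector of $\Z^{2n}g$. Then
\begin{equation}\label{eq:inj}
\text{the injectivity radius of $\Omega$ at $z$ is }\gg h(z)^{-2n}.
\end{equation}
Indeed, if $z=\Gamma g$ and $zg'=z$, then $g'-I$ maps $\Z^{2n}g$ into itself. This lattice has $2n$ independent vectors of length $O(h(z)^{2n-1})$, so $g'=I$ or $\|g'-I\|\gg h(z)^{-2n}$.

\subsection{Heights and volumes}

If $g\in G$ has lower block row $(C\ \ C')$, put $Y(g)=(C\tp C+C'\tp{C'})^{-1}$. The height function of \cite{MW1} is
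\begin{equation}
D(\Gamma g)=\max_{\gamma\in\Gamma}\det Y(\gamma g).
\end{equation}
Since $\det Y(g)^{-1/2}$ is the volume spanned by the last $n$ rows of $g$,
\begin{equation}\label{eq:cont}
D(zg)\asymp D(z)\quad\text{and}\quad h(zg)\asymp h(z)\quad\text{for $g$ in a fixed compact set.}
\end{equation}
Moreover
\begin{equation}\label{eq:vol}
\mu(D\ge R)\asymp R^{-\frac{n+1}2}\qquad(R\ge1).
\end{equation}
The upper bound is \cite[lemma 5.1]{MW1}. For the lower bound, fix a small ball $\mathcal Y$ of reduced positive definite matrices. For large $\lambda$, the points $X+\mathrm iY$ with $|X_{ij}|\le\frac12$ and $Y\in\lambda\mathcal Y$ lie in Siegel's fundamental domain. They have height $\asymp\lambda^n$, and their volume for $(\det Y)^{-n-1}\dd X\dd Y$ is $\asymp\lambda^{-N}$.

For a positive diagonal matrix $\bm M=\diag(M_1,\dots,M_n)$ define
\begin{equation}\label{eq:Psi}
\Psi(X,\bm M)=(\det\bm M)^{\frac12}D\big(\Gamma u(X)\diag(\bm M^{-1},\bm M)\big)^{\frac14}
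=\max_{(C\ C')}\big|\det\big(C(X+\mathrm i\bm M^{-2})+C'\big)\big|^{-\frac12},
\end{equation}
where the maximum is over the lower block rows of elements of $\Gamma$.

\begin{lemma}\label{lem:mono}
$\Psi(X,\bm M)$ is nondecreasing in each $M_l$.
\end{lemma}

\begin{proof}
We show that $|\det(C(X+\mathrm iY)+C')|$ is nondecreasing in $Y_{ll}$ for every element of $G$. By density we may assume that $C$ is invertible. Then $W=X+C^{-1}C'$ is real symmetric, and the derivative of $\log|\det(W+\mathrm iY)|$ with respect to $Y_{ll}$ is the $(l,l)$ entry of the positive definite matrix $-\mathrm{Im}\,(W+\mathrm iY)^{-1}$.
\end{proof}

\subsection{Theta sums and the height function}

For $f\in\mathcal S(\R^n)$ let $\Theta_f^*(g)$ be the supremum, over the Heisenberg variable, of the modulus of the theta function $\Theta_f$ of \cite[section 4]{MW1}. We use three facts from that section. First, if $g=u(X)\diag(A,\tp A^{-1})$ with $A$ upper triangular with positive diagonal, then
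\begin{equation}\label{eq:Theta}
\Theta_f^*(g)=(\det A)^{\frac12}\sup_{\bm x,\bm y}\Big|\sum_{\bm m}f\big((\bm m+\bm x)A\big)\e\big(\tfrac12\bm mX\tp{\bm m}+\bm m\tp{\bm y}\big)\Big| .
\end{equation}
Second, by theorem 4.1 and corollary 4.5 there, $\Theta_f^*(g)$ depends only on $\Gamma g$ and
\begin{equation}\label{eq:MW}
\Theta^*_f(g)\ll_fD(\Gamma g)^{\frac14}.
\end{equation}
By the uniform boundedness principle, the constant is uniform on bounded subsets of $\mathcal S(\R^n)$. Third, for $f_0(\bm z)=\exp(-\pi\bm z\tp{\bm z})$ the function $\Theta^*_{f_0}$ is right invariant under $G\cap\mathrm O(2n)$.

We write $2^{J-\bm j}=\diag(2^{J-j_1},\dots,2^{J-j_n})$ and $|\bm j|=j_1+\dots+j_n$.

\begin{lemma}\label{lem:upper}
If $M\le2^J$ and $b_1,\dots,b_n\le b$, then
\begin{equation}
\theta_{\mathcal B}(M,X,\bm x,\bm y)\ll_b\sum_{\bm j\in\{0,\dots,J\}^n}\Psi(X,2^{J-\bm j}).
\end{equation}
\end{lemma}

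\begin{proof}
After splitting the box, we may assume that each variable runs over the integers in an interval $(p,p']$ with $p,p'\in\Z$ and $p'-p\le2^J$. Let $\chi$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and put $\chi_1(x)=\chi(x)-\chi(x/2)$. On the integers, the characteristic function of the interval equals
\[
\sum_{l=0}^{J-1}\Big(\chi_1\big(2^{-l}(x-p)\big)-\chi_1\big(2^{-l}(x-p')\big)\Big)+\Big(\chi\big(2^{-J}(x-p)\big)-\chi\big(2^{-J}(x-p')\big)\Big).
\]
For each $0\le l\le J$ there are at most two terms, each a translate of $f(2^{-l}x)$ with $f$ in a fixed bounded subset of $\mathcal S(\R)$. Multiply out and apply \eqref{eq:Theta} and \eqref{eq:MW}.
\end{proof}

\begin{lemma}\label{lem:lower}
If $f$ is a nonzero Schwartz function or the characteristic function of a box, then $\sup_{\bm x,\bm y}|\theta_f(M,X,\bm x,\bm y)|\gg_f\Psi(X,MI)$.
\end{lemma}

\begin{proof}
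Taking $\bm x=0$ in \eqref{eq:Theta} and averaging over $\bm y\in[0,1]^n$ gives $\Theta^*_{f_0}(g)\ge\det Y(g)^{1/4}$. By the Iwasawa decomposition this holds for all $g$, and by $\Gamma$-invariance $\Theta_{f_0}^*(g)\ge D(\Gamma g)^{1/4}$. This is the claim for $f_0$.

For general $f$, choose $\chi\in\mathcal S(\R^n)$ with $\int f\chi=1$. Let $c(\bm p,\bm q)$ be the Fourier transform in $\bm z$ of $f_0(\bm z)\chi(\bm z+\bm p)$. It is a Schwartz function, and $f_0(\bm z)=\iint c(\bm p,\bm q)\e(\bm z\tp{\bm q})f(\bm z+\bm p)\dd\bm q\dd\bm p$ for every $\bm z$. Hence
\[
|\theta_{f_0}(M,X,\bm x,\bm y)|\le\iint|c(\bm p,\bm q)|\,|\theta_f(M,X,\bm x+M\bm p,\bm y+M^{-1}\bm q)|\dd\bm q\dd\bm p .\qedhere
\]
\end{proof}

\section{Expanding subspaces}\label{sec:expanding}

\subsection{Criteria}

\begin{lemma}\label{lem:jordan}
Let $X_0\in V$ be invertible, and let $\mathcal J$ be the smallest subspace of $\Sym$ that contains $V$ and is closed under $X\mapsto XX_0^{-1}X$. If $\mathcal J=\Sym$, then $V$ is expanding.
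\end{lemma}

\begin{proof}
Put $e_X=\left(\begin{smallmatrix}0&X\\0&0\end{smallmatrix}\right)$ and $e^-=\left(\begin{smallmatrix}0&0\\X_0^{-1}&0\end{smallmatrix}\right)$. Then $e_{X_0}$ and $e^-$ generate a copy of $\mathfrak{sl}_2$ containing the generator of $a_t$. In any representation, the space of $u(V)$-fixed vectors is $a_t$-invariant. Suppose that it contains an eigenvector $\omega$ of $a_1$ with eigenvalue at most $1$. By the representation theory of $\mathfrak{sl}_2$, $\omega$ is annihilated by $e^-$. Since $[e_X,[e_X,e^-]]=-2e_{XX_0^{-1}X}$, it is annihilated by $e_X$ for all $X\in\mathcal J$, that is, by $\g_+$. As $[e^-,[e^-,\g_+]]=\g_-$ and $\g_\pm$ generate $\g$, the vector $\omega$ is fixed by $G$.
\end{proof}

In particular $\Sym$ itself is expanding.

\begin{lemma}\label{lem:codim}
If $\codim V\le n-2$, then $V$ satisfies the hypotheses of lemma \ref{lem:jordan}.
\end{lemma}

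\begin{proof}
Both hypotheses can be checked after complexification. We write $\perp$ for orthogonality under $\operatorname{tr}(XT)$.

Suppose that all $X\in V$ are singular. Then the variety of pairs $(X,[\bm c])\in V\times\mathbb P^{n-1}$ with $\bm cX=0$ has dimension at least $\dim V$. Its fibre over $[\bm c]$ has dimension $\dim V-n+j(\bm c)$, where $j(\bm c)$ is the dimension of $\{\bm z:\tp{\bm c}\bm z+\tp{\bm z}\bm c\in V^\perp\}$. So for some $j$, necessarily positive, the set where $j(\bm c)=j$ has dimension at least $n-j$. The pairs $([\bm c],[\bm z])$ then form a set of dimension at least $n-1$, with a finite-to-one map to $\mathbb P(V^\perp)$. This gives $\codim V\ge n$, a contradiction.

Thus $V$ contains an invertible $X_0$, and after a complex change of basis $X_0=I$. Then $\mathcal J$ is closed under $(X,X')\mapsto XX'+X'X$. Suppose that $k=\codim\mathcal J$ satisfies $1\le k\le n-2$, and let $T\in\mathcal J^\perp$ have rank $r\ge1$. The endomorphism $X\mapsto XT+TX$ of $\Sym$ maps $\mathcal J$ into $\mathcal J^\perp$, so its rank is at most $2k$. On the other hand, the matrices $XT$ form a space of dimension $rn-\binom r2$. The antisymmetric ones among them vanish on $\ker T$, so they form a space of dimension at most $\binom r2$. Therefore
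\[
r(n-r+1)\le2k\le2n-4 .
\]
This forces $r\in\{1,n\}$, and $2k\ge n\ge3$. Since $k\ge2$, the space $\mathcal J^\perp$ contains a nonzero singular matrix, which must be of the form $T=\tp{\bm c}\bm c$. For $X\in\mathcal J$, the matrix $XT+TX\in\mathcal J^\perp$ has rank $2$ unless $\bm cX\in\mathbb C\bm c$, and rank $2$ has been excluded. So $\bm cX\in\mathbb C\bm c$ for all $X\in\mathcal J$, whence $k\ge n-1$, a contradiction.
\end{proof}

\subsection{A projection inequality}

From now until the end of section \ref{sec:equi} we fix an injective linear map $L_0:\R^m\to\Sym$ with expanding image $V$. The letter $L$ denotes a linear map in a sufficiently small neighbourhood of $L_0$, and implied constants may depend on $n$ and $L_0$. In a finite-dimensional representation, let $\omega'$ be the component of $\omega$ in the invariant complement of the $G$-fixed vectors. Let $\omega^+$ be its component in the sum of the eigenspaces of $a_1$ with eigenvalue greater than $1$. These eigenvalues are at least $2^{1/2}$.

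\begin{lemma}\label{lem:expand}
In a fixed representation, $\sup_{w\in[0,1]^m}\|(\omega u(Lw))^+\|\gg\|\omega'\|$.
\end{lemma}

\begin{proof}
Let $\omega'\ne0$. Since $\omega'u(L_0w)$ is polynomial in $w$, the span of these vectors for $w\in[0,1]^m$ is invariant under the unipotent group $u(V)$. It therefore contains a nonzero fixed vector, which equals its own $+$ component. So for $L=L_0$ the left side is a norm in $\omega'$. The inequality persists for $L$ near $L_0$.
\end{proof}

For $v\in\R^m$ and $\xi\in\g$, let $\pi_v^1\xi$, $\pi_v^+\xi$ and $\pi^2_v\xi$ be the projections of $\xi\cdot u(L_0v)$ to $\g_0\oplus\g_+$, to $\g_+$ and to $\g_+/V$. These spaces have dimensions $d-N$, $N$ and $N-m$. Put $c=1/(2d)$ and
\[
\mathcal I=\{j/(4d^2):1\le j\le4d^2\}^m,
\]
and write $\E_v$ for the average over $v\in\mathcal I$.

\begin{lemma}\label{lem:subspace}
Every subspace $W\subset\g$ satisfies
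\begin{equation}\label{eq:subspace}
\E_v\big(\codim\pi^1_vW+\codim\pi^2_vW\big)\le(1-c)\codim W .
\end{equation}
\end{lemma}

\begin{proof}
For $W=\g$ both sides vanish, and for $W=0$ the left side is $d-m\le d-1$. Otherwise let $\omega$ span $\bigwedge^{\dim W}W$. It is not fixed by $G$, because $\g$ is simple. By lemma \ref{lem:expand}, $(\omega u(L_0v))^+$ is a nonzero polynomial in $v$. Its degree is at most $2d$, so it vanishes on a proportion at most $1/(2d)$ of the grid $\mathcal I$.

Choose a basis of $W\cdot u(L_0v)$ adapted to the flag $\g_-\subset\g_-\oplus\g_0\subset\g$. It shows that $\omega u(L_0v)$ involves only eigenvalues $2^j$ of $a_1$ with
\[
j\le\dim\pi_v^+W-(\dim W-\dim\pi^1_vW).
\]
Where the polynomial does not vanish, the right side is thus at least $1$. As $\dim\pi^2_vW\ge\dim\pi^+_vW-m$, the sum of the two codimensions is then at most $\codim W-1$. For the other $v$ it is at most $d$. So the average is at most $\codim W-\frac12$.
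\end{proof}

We use the local Brascamp--Lieb inequality \cite[theorem 2.2]{BCCT}. It states that if $\pi_j$ are surjective linear maps on a Euclidean space, $c_j\in[0,1]$, and $\sum c_j\codim\pi_jW\le\codim W$ for all subspaces $W$, then
\begin{equation}\label{eq:BL}
\int_{\|\xi\|\le1}\prod_j\rho_j(\pi_j\xi)^{c_j}\dd\xi\ll1
\end{equation}
for all probability densities $\rho_j$. By scaling, the unit ball can be replaced by any fixed ball.

Entropies $H$ are taken to base $2$. Given an integer $s\ge1$ and a bounded random vector $\xi$ in a $k$-dimensional Euclidean space, let $[\xi]$ be the dyadic cube of side $2^{-s}$ containing $\xi$, and put $\defi(\xi)=ks-H([\xi])$. The passage from \eqref{eq:BL} to the next statement is the duality of Carlen and Cordero-Erausquin \cite{CC}.

\begin{corollary}\label{cor:BL}
Uniformly in $s$, every random vector $\xi\in\g$ with $\|\xi\|\le2$ satisfies
\begin{equation}
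\E_v\big(\defi(\pi^1_v\xi)+\defi(\pi^2_v\xi)\big)\le(1-c)\defi(\xi)+O(1).
\end{equation}
\end{corollary}

\begin{proof}
Redistributing $\xi$ uniformly in its cube changes each term by $O(1)$. Then $\xi$ has a density $\rho$ with $\E\log_2\rho(\xi)=\defi(\xi)$. Let $\pi_j$ run through the maps $\pi^1_v,\pi^2_v$, omitting $\pi^2_v$ if $m=N$, and let $c_j=((1-c)|\mathcal I|)^{-1}$. Let $\rho_j$ be the density that is constant on each cube and gives it the same probability as $\pi_j\xi$ does. By Jensen's inequality, lemma \ref{lem:subspace} and \eqref{eq:BL},
\[
\sum_jc_j\defi(\pi_j\xi)-\defi(\xi)=\E\log_2\frac{\prod_j\rho_j(\pi_j\xi)^{c_j}}{\rho(\xi)}\le O(1).\qedhere
\]
\end{proof}

\section{Equidistribution}\label{sec:equi}

Given $z\in\Omega$ and $L$, let $\nu_t$ be the distribution of $zu(Lw)a_t$ for $w$ uniform in $[0,1)^m$. We often use the identity $a_tu(X)=u(2^{-t}X)a_t$.

\subsection{Non-divergence}

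\begin{lemma}\label{lem:nondiv}
There is $\beta>0$ such that for all $z\in\Omega$ and $t\ge0$,
\begin{equation}
\int h^\beta\dd\nu_t\ll1+\big(2^{-t/(4n)}h(z)\big)^\beta .
\end{equation}
\end{lemma}

\begin{proof}
We apply Kleinbock's form \cite[theorem 2.2]{K} of the non-divergence theorem of \cite{KM98}. Let $g(w)\in\mathrm{SL}(2n,\R)$ have entries affine in $w$, and let $0<\rho\le1$. Suppose that $\sup_{w\in[0,1]^m}\|\omega g(w)\|\ge\rho^j$ for all $j$ and all nonzero decomposable $\omega\in\bigwedge^j\Z^{2n}$. The theorem says that, for $R\ge1$, the set of $w\in[0,1]^m$ for which $\Z^{2n}g(w)$ has a nonzero vector shorter than $\rho/R$ has measure $O(R^{-2\beta})$. Here $\beta>0$ and the constant depend only on $m$ and $n$.

Take $g(w)=gu(Lw)a_t$, where $z=\Gamma g$. The projection of $\bigwedge^j\R^{2n}$ onto its $G$-fixed part is rational. So if $\omega\ne\omega'$, then $\|\omega g(w)\|\gg1$. If $\omega=\omega'$, then lemma \ref{lem:expand} and Minkowski's theorem give
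\[
\sup_w\|\omega g(w)\|\gg2^{t/2}\|\omega g\|\gg2^{t/2}h(z)^{-j}.
\]
We may therefore take $\rho\asymp\min(1,2^{t/(4n)}/h(z))$, and integrating the tail bound proves the lemma.
\end{proof}

\subsection{Non-concentration}

\begin{proposition}\label{prop:nonconc}
For every $\kappa>0$ there are $\epsilon>0$, $C_1\ge1$ and a neighbourhood of $L_0$ with the following property. Let $L$ lie in this neighbourhood, let $r\ge C_1$ and $T\ge C_1r$ be integers, and let $h(z)\le2^{T/(8n)}$. If the $2^{-r}$-neighbourhood of a Borel set $\mathcal E\subset\Omega$ has $\mu$-measure at most $2^{-\kappa r}$, then $\nu_T(\mathcal E)\le2^{-\epsilon r}$.
\end{proposition}

\begin{proof}
A small $\tau>0$ and large integers $B$ and $s$ will be chosen at the end in terms of $\kappa$. Implied constants do not depend on them. Put
\[
\epsilon=\min\big(\beta\tau/(16n),\,1/(2Bs^3)\big),
\]
assume that $\|L-L_0\|\le2^{-s}$, and let $C_1\ge4B$ be large in terms of all these parameters. Set
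\[
K=\lceil r/s\rceil+1,\qquad k_0=\lceil\tau K\rceil,\qquad J=BK,\qquad t_j=T-(J-j)s .
\]
Then $r<Ks\le2r$ and $t_0\ge T/2$. Suppose that $\nu_T(\mathcal E)>2^{-\epsilon r}$.

\medskip\noindent\emph{Step 1: a conditioned random walk.}
Let $w\in[0,1)^m$ and $v_0,\dots,v_{J-1}\in\mathcal I$ be uniform and independent, and write $\bm v=(v_0,\dots,v_{J-1})$. Define $y_0=zu(Lw)a_{t_0}$ and $y_{j+1}=y_ju(Lv_j)a_s$. Then
\begin{equation}\label{eq:walk}
y_j=z\,u\Big(L\Big(w+\sum_{l<j}2^{-t_l}v_l\Big)\Big)a_{t_j},
\end{equation}
so the law of $y_j$ is within $O(2^{-t_0})$ of $\nu_{t_j}$ in total variation. Let $\Omega_0=\{h\le2^{k_0s/(8n)}\}$. By lemma \ref{lem:nondiv}, $y_j\notin\Omega_0$ with probability $O(2^{-2\epsilon r})$. Hence the event
\[
\mathcal A=\{y_J\in\mathcal E,\ \text{and }y_j\in\Omega_0\text{ for }0\le j\le J\}
\]
has probability at least $2^{-2\epsilon r}$. From now on all probabilities and entropies are conditional on $\mathcal A$.

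The relative entropy of the conditioned law with respect to the original one is at most $2\epsilon r\le K/(Bs^2)$. Let $w^{(l)}$ be the dyadic cube of side $2^{-t_0-ls}$ containing $w$, and put
\[
\lambda_l=ms-H\big(w^{(l+1)}\mid w^{(l)},\bm v\big)\ge0 .
\]
Let $\sigma_j$ be the total variation distance between the law of $(y_j,v_j)$ and the product of the law of $y_j$ with the uniform law on $\mathcal I$. The chain rule for relative entropy, applied in the order $\bm v,w^{(0)},w^{(1)},\dots$, bounds $\sum\lambda_l$ by $K/(Bs^2)$. Applied in the order $w,v_0,v_1,\dots$ and combined with Pinsker's inequality, it gives the same bound for $\sum\sigma_j^2$. In particular, by Cauchy--Schwarz,
\begin{equation}\label{eq:errors}
\sum_{l\ge0}\lambda_l\le K,\qquad\sum_{j<J}\sigma_j\le K/s .
\end{equation}

\medskip\noindent\emph{Step 2: local coordinates.}
By \eqref{eq:inj}, the injectivity radius on $\Omega_0$ is at least $2^{-k_0s/2}$. For $k\ge k_0$ fix a maximal $2^{-ks}$-separated subset of $\Omega$. For $y\in\Omega_0$ let $P_k(y)$ be a measurably chosen nearest point of this set, and write
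\[
y=P_k(y)\exp\big(2^{-ks}\xi_k(y)\big),\qquad\|\xi_k(y)\|\le2 .
\]
A ball of radius $O(2^{-ks})$ contains $O(1)$ points of the separated set. Suppose that $y,\tilde y\in\Omega_0$ and $\tilde y=y\exp\zeta$ with $\|\zeta\|\ll2^{-k_0s}$. By injectivity and the Campbell--Hausdorff formula,
\begin{equation}\label{eq:BCH}
P_k(y)=P_k(\tilde y)\quad\Longrightarrow\quad\xi_k(\tilde y)-\xi_k(y)=2^{ks}\zeta+O(2^{-ks}).
\end{equation}
Define the entropy deficiency
\[
\Delta_j(k)=dks-H\big(P_k(y_j)\big).
\]
As $\mu$ is finite, $P_k$ takes $O(2^{dks})$ values on $\Omega_0$, and so
\begin{equation}\label{eq:trivial}
-O(1)\le\Delta_j(k)\le dks .
\end{equation}
For $k\ge K$, the balls of radius $2^{-ks-1}$ about the possible values of $P_k(y_J)$ are disjoint and lie in the $2^{-r}$-neighbourhood of $\mathcal E$. Therefore
\begin{equation}\label{eq:final}
\Delta_J(k)\ge\kappa r-O(1)\qquad(k\ge K).
\end{equation}

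\medskip\noindent\emph{Step 3: one step of the walk.}
Fix $j<J$ and abbreviate $y=y_j$, $v=v_j$, $P_k=P_k(y)$ and $\xi_k=\xi_k(y)$. Put
\[
Z^1_k=[\pi_v^1\xi_k],\qquad Z^+_k=[\pi^+_v\xi_k],\qquad Z^2_k=[\pi^2_v\xi_k].
\]
Let $k>k_0$ and $P'=P_k(y_{j+1})$. We say that one random variable \emph{controls} another if each value of the first is compatible with $O(1)$ values of the second. The conditional entropy is then $O(1)$. We claim that, given $v$,
\begin{enumerate}
\item[(a)] $P'$ controls $(P_{k-1},Z^1_{k-1})$,
\item[(b)] $P_k$ controls $(P_{k-1},Z^1_{k-1})$,
\item[(c)] $(P',P_k)$ controls $Z^+_k$.
\end{enumerate}
Take two outcomes $y,\tilde y$ with the same $v$ and $P'$. Then $\tilde y=y\exp\zeta$ with $\|\zeta\cdot u(Lv)a_s\|\ll2^{-ks}$. So the components of $\zeta\cdot u(Lv)$ in $\g_-$, $\g_0$, $\g_+$ are
\[
O(2^{-(k-1)s}),\qquad O(2^{-ks}),\qquad O(2^{-(k+1)s}).
\]
In particular $\|\zeta\|\ll2^{-(k-1)s}$, so $P'$ controls $P_{k-1}$. Suppose that $P_{k-1}$ is also the same for both outcomes. Then \eqref{eq:BCH} and $\|L-L_0\|\le2^{-s}$ show that the values of $\pi^1_v\xi_{k-1}$ differ by $O(2^{-s})$, which proves (a). If instead $P_k$ is the same, the values of $\pi_v^+\xi_k$ differ by $O(2^{-s})$, which proves (c). Claim (b) follows in the same way from \eqref{eq:BCH} with $\|\zeta\|\ll2^{-ks}$.

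Using (a), (b) and (c) in turn, we find that
\begin{align}
H(P')\ge H(P'\mid v)&\ge H(P_{k-1},Z^1_{k-1}\mid v)+H(P'\mid P_{k-1},Z^1_{k-1},v)-O(1)\notag\\
&\ge H(P_{k-1},Z^1_{k-1}\mid v)+H(P'\mid P_k,v)-O(1)\notag\\
&\ge H(P_{k-1})+H(Z^1_{k-1}\mid P_{k-1},v)+H(Z_k^+\mid P_k,v)-O(1).\label{eq:chain}
\end{align}
In the last line we also used $H(v)=O(1)$.

We now exploit the smoothness along $V$. Take two outcomes with the same $\bm v$ and $w^{(j+k)}$. By \eqref{eq:walk}, $\tilde y=yu(2^{-ks}Lp)$, where $p=2^{t_j+ks}(\tilde w-w)=O(1)$. So $(\bm v,w^{(j+k)})$ controls $P_k$. If $P_k$ is also the same, then by \eqref{eq:BCH} the values of $\xi_k$ differ by $L_0p+O(2^{-s})$, with $L_0p\in V\subset\g_+$. Since $u(L_0v)$ acts trivially on $\g_+$, it follows that $(\bm v,w^{(j+k)})$ controls $(P_k,Z^2_k)$, and that together with $(P_k,Z_k^+)$ it controls $w^{(j+k+1)}$. Hence
\[
H(Z^+_k\mid Z^2_k,P_k,v)\ge H(Z^+_k\mid Z^2_k,P_k,\bm v,w^{(j+k)})\ge ms-\lambda_{j+k}-O(1).
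\]
As $Z_k^+$ controls $Z^2_k$, this gives
\begin{equation}\label{eq:gain}
H(Z^+_k\mid P_k,v)\ge H(Z^2_k\mid P_k,v)+ms-\lambda_{j+k}-O(1).
\end{equation}
For $k\ge k_0$ put
\[
\Delta^1_j(k)=(d-N)s-H(Z^1_k\mid P_k,v),\qquad\Delta^2_j(k)=(N-m)s-H(Z^2_k\mid P_k,v).
\]
Both are at least $-O(1)$. In this notation \eqref{eq:chain} and \eqref{eq:gain} say that, for $k>k_0$,
\begin{equation}\label{eq:step}
\Delta_{j+1}(k)\le\Delta_j(k-1)+\Delta_j^1(k-1)+\Delta_j^2(k)+\lambda_{j+k}+O(1).
\end{equation}

\medskip\noindent\emph{Step 4: the projection inequality.}
If $v$ is replaced by a uniform variable independent of $y$, then $\Delta^1_j(k)$ and $\Delta_j^2(k)$ change by $O(1+s\sigma_j)$. To see this, couple the two laws so that they agree outside an event of probability $\sigma_j$, condition on whether this event occurs, and note that $Z^1_k$ and $Z^2_k$ take $O(2^{ds})$ values. After the replacement we apply corollary \ref{cor:BL} to $\xi_k$, conditionally on $P_k$. Since $(P_k,[\xi_k])$ controls $P_{k+1}$,
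\[
ds-H([\xi_k]\mid P_k)\le\Delta_j(k+1)-\Delta_j(k)+O(1).
\]
We obtain, for $k\ge k_0$,
\begin{equation}\label{eq:contract}
\Delta^1_j(k)+\Delta^2_j(k)\le(1-c)\big(\Delta_j(k+1)-\Delta_j(k)\big)+O(1+s\sigma_j).
\end{equation}

\medskip\noindent\emph{Step 5: summation over scales.}
Let $q=1-1/K$ and $\Phi_j=\sum_{k>k_0}q^k\Delta_j(k)$. Multiply \eqref{eq:step} by $q^k$ and sum. By \eqref{eq:errors} and \eqref{eq:trivial},
\[
\Phi_{j+1}\le q\Phi_j+\sum_{k\ge k_0}q^k\big(\Delta^1_j(k)+\Delta^2_j(k)\big)+O(K+k_0s).
\]
Summation by parts gives $\sum_{k\ge k_0}q^k(\Delta_j(k+1)-\Delta_j(k))\le\Phi_j/(K-1)+O(1)$. So by \eqref{eq:contract},
\[
\Phi_{j+1}\le\varrho\,\Phi_j+O(K+\tau Ks+Ks\sigma_j),\qquad\varrho=1-\frac1K+\frac{1-c}{K-1}\le1-\frac c{2K}.
\]
We have $\Phi_0\le dsK^2$. Iterating $J=BK$ times and using \eqref{eq:errors}, we arrive at
\[
\Phi_J\le O\big(K^2s\,(\exp(-cB/2)+s^{-1}+\tau)\big).
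\]
On the other hand, \eqref{eq:trivial} and \eqref{eq:final} give $\Phi_J\ge\frac18\kappa K^2s-O(K)$. This is a contradiction once $\tau$, $1/B$ and $1/s$ are small enough in terms of $\kappa$.
\end{proof}

\subsection{Affine pieces and submanifolds}

\begin{proposition}\label{prop:affine}
There is $\eta>0$ such that, for all $L$ near $L_0$, all $z\in\Omega$ and all integers $t\ge0$,
\begin{equation}
\int F\dd\nu_t=\mu(F)+O\big(\|F\|_{\Lip}\,h(z)^\beta\,2^{-\eta t}\big).
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $F$ is real, $\mu(F)=0$ and $\|F\|_{\Lip}\le1$. Taking $\eta\le\beta/(16n)$, we may also assume that $t$ is large and $h(z)\le2^{t/(16n)}$. Let $\epsilon$ and $C_1$ be given by proposition \ref{prop:nonconc} for $\kappa=\delta/5$. Put $s=\lfloor t/(2C_1+1)\rfloor$, $r=2s$, $T=t-s$ and
\[
\tilde F(y)=\int_{[0,1]^m}F(yu(Lw)a_s)\dd w .
\]
Then $\int F\dd\nu_t=\int\tilde F\dd\nu_T+O(2^{-T})$. By \eqref{eq:mixing},
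\[
\mu(\tilde F^2)\ll\iint(1+2^s\|w-w'\|)^{-\delta}\dd w\dd w'\ll2^{-\delta s}.
\]
Let $\mathcal E=\{|\tilde F|>2^{-\delta s/4}\}$. Since $\|\tilde F\|_{\Lip}\ll2^s$, we have $|\tilde F|\ge\frac122^{-\delta s/4}$ on the $2^{-r}$-neighbourhood of $\mathcal E$. This neighbourhood therefore has measure $O(2^{-\delta s/2})$, which is at most $2^{-\kappa r}$. By proposition \ref{prop:nonconc}, $|\int\tilde F\dd\nu_T|\le2^{-\delta s/4}+2^{-\epsilon r}$.
\end{proof}

Now let $\mathcal C\subset\R^m$ be a closed cube whose side is a power of $2$. Let $\phi:\mathcal C\to\Sym$ be a $C^2$ map whose derivative stays so close to $L_0$ that lemma \ref{lem:nondiv} and proposition \ref{prop:affine} apply. We regard
\begin{equation}
z_t=z_t(w)=\Gamma u(\phi(w))a_t
\end{equation}
as a random variable, with $w$ uniform in $\mathcal C$.

\begin{corollary}\label{cor:manifold}
There is $\eta\in(0,1)$ such that, for all integers $0\le t\le t'$,
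\begin{align}
\E F(z_t)&=\mu(F)+O\big(2^{-\eta t}\|F\|_{\Lip}\big),\label{eq:single}\\
\Cov\big(F(z_t),F'(z_{t'})\big)&=O\big(2^{-\eta(t'-t)}\|F\|_{\Lip}\|F'\|_{\Lip}\big).\label{eq:double}
\end{align}
The implied constants may depend on $\phi$.
\end{corollary}

\begin{proof}
Divide $\mathcal C$ into cubes $Q=w_Q+2^{-l}[0,1)^m$, and let $L_Q$ be the derivative of $\phi$ at $w_Q$. By Taylor's formula,
\begin{equation}\label{eq:taylor}
z_t(w_Q+2^{-l}w)=z_l(w_Q)\,u(L_Qw)\,a_{t-l}\,u\big(O(2^{t-2l})\big).
\end{equation}
In particular $h(z_l)\asymp h(z_l(w_Q))$ on $Q$. For $l\ge s$, lemma \ref{lem:nondiv} and \eqref{eq:cont} now give
\[
\E h(z_{l+s})^\beta\ll1+2^{-\beta s/(4n)}\E h(z_l)^\beta,
\]
with a constant independent of $l$ and $s$. Fixing a large $s$, we conclude that $\E h(z_l)^\beta$ is bounded.

Normalise both Lipschitz norms to be $1$. We may assume that $t'$ is large. Take $l=\lceil(t+2t')/3\rceil$, and let $\eta_0\le1$ be the exponent in proposition \ref{prop:affine}. By that proposition and \eqref{eq:taylor}, the average of $F'(z_{t'})$ over $Q$ is
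\[
\mu(F')+O\big(h(z_l(w_Q))^\beta2^{-\eta_0(t'-l)}+2^{-t'/3}\big),
\]
while $F(z_t)$ varies by $O(2^{t-l})$ on $Q$. Averaging over $Q$, we get
\[
\E\big[F(z_t)\big(F'(z_{t'})-\mu(F')\big)\big]\ll2^{-\eta_0(t'-t)/3}.
\]
The case $F=1$, $t=0$ is \eqref{eq:single}, and \eqref{eq:double} then follows.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\subsection{Proof of theorem \ref{thm:main}}

Each point of $\mathcal M$ with expanding tangent space has a neighbourhood $\phi(\mathcal C)$ to which corollary \ref{cor:manifold} applies. Countably many of these cover almost all of $\mathcal M$, so it is enough to treat $X=\phi(w)$ for almost every $w\in\mathcal C$.

Fix a smooth, compactly supported probability density $\varphi$ on $G$, and for $R\ge1$ put
\[
F_R(z)=\int_G\bm 1\{D(zg)\ge R\}\,\varphi(g)\dd g .
\]
By \eqref{eq:cont} there is a constant $C_0$ such that $F_R=1$ where $D\ge C_0R$, and $F_R=0$ where $D<R/C_0$. By \eqref{eq:vol} and Young's inequality,
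\begin{equation}\label{eq:FR}
\mu(F_R)\asymp R^{-\frac{n+1}2},\qquad\|F_R\|_{\Lip}\ll1,\qquad\|F_R\|_{\mathrm{Sob}}\ll\mu(F_R)^{\frac12}.
\end{equation}

\begin{proof}[Proof of (i)]
For $J\ge1$ put $\psi_J=\psi((J-1)\log2)$ and $J_0=\lfloor\eta J/2\rfloor$. By monotonicity $\sum\psi_J^{-2n-2}$ converges. Let $g_{\bm j}=\diag(2^{\bm j},2^{-\bm j})\in G$. For $\bm j\in\{0,\dots,J_0\}^n$, the function $z\mapsto F_R(zg_{\bm j})$ has Lipschitz norm $O(4^{J_0})$. So \eqref{eq:single} gives
\[
\mathbb P\big(D(z_{2J}g_{\bm j})\ge C_02^{|\bm j|}\psi_J^4\big)\ll2^{-\frac{n+1}2|\bm j|}\psi_J^{-2n-2}+2^{-\eta J}.
\]
The sum over all such pairs $(J,\bm j)$ converges. By the Borel--Cantelli lemma and \eqref{eq:Psi}, almost every $X=\phi(w)$ satisfies
\begin{equation}\label{eq:pieces}
\Psi(X,2^{J-\bm j})=2^{\frac12(nJ-|\bm j|)}D(z_{2J}g_{\bm j})^{\frac14}\ll_X2^{\frac12nJ-\frac14|\bm j|}\psi_J
\end{equation}
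for all $J$ and all $\bm j\in\{0,\dots,J_0\}^n$.

Now let $2^{J-1}\le M<2^J$, so that $\psi_J\le\psi(\log M)$, and apply lemma \ref{lem:upper}. The terms covered by \eqref{eq:pieces} sum to $O_X(M^{n/2}\psi_J)$. In each remaining term we replace every $j_l$ by $\min(j_l,J_0)$. By lemma \ref{lem:mono} this does not decrease the term, and afterwards $|\bm j|\ge J_0$. These terms therefore contribute
\[
\ll_X(J+1)^n2^{-J_0/4}M^{\frac n2}\psi_J\ll M^{\frac n2}\psi_J .
\]
This proves the bound for boxes. For Schwartz $f$, the dilates $f(2^JM^{-1}\,\cdot)$ form a bounded subset of $\mathcal S(\R^n)$. So \eqref{eq:Theta} and \eqref{eq:MW} give $\theta_f\ll_f\Psi(X,2^JI)$, and we use \eqref{eq:pieces} with $\bm j=0$.
\end{proof}

\begin{proof}[Proof of (ii)]
Fix a positive integer $A$. Put $R_t=A\psi(\frac t2\log2)^4$, $p_t=\mu(F_{R_t})$ and $U_t=F_{R_t}(z_t)$. Then $\sum p_t=\infty$ and $\E U_t=p_t+O(2^{-\eta t})$.

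Let $t\le t'$. By \eqref{eq:double}, the covariances of $U_t$ and $U_{t'}$ with $t'-t\ge\eta t/2$ have a bounded absolute sum. If $t'-t<\eta t/2$, apply \eqref{eq:single} to $z\mapsto F_{R_t}(z)F_{R_{t'}}(za_{t'-t})$, whose Lipschitz norm is $O(2^{t'-t})$. Together with \eqref{eq:mixing} and \eqref{eq:FR}, this gives
\[
\Cov(U_t,U_{t'})\ll2^{-\eta t/2}+2^{-\delta(t'-t)/2}(p_tp_{t'})^{\frac12}.
\]
The variance of $\sum_{t\le T}U_t$ is therefore $O(1+\sum_{t\le T}p_t)$, while its mean is $\sum_{t\le T}p_t+O(1)$. Since the partial sums increase with $T$, Chebyshev's inequality shows that $\sum U_t=\infty$ almost surely. Hence $D(z_t)\ge R_t/C_0$ for infinitely many $t$. For these $t$ and $M=2^{t/2}$, lemma \ref{lem:lower} gives
\[
\sup_{\bm x,\bm y}|\theta_f(M,X,\bm x,\bm y)|\gg_fA^{\frac14}M^{\frac n2}\psi(\log M).
\]
As $A$ is arbitrary, (ii) follows.
\end{proof}

\subsection{Proof of theorem \ref{thm:which}}

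The positive statement in (i) follows from lemmas \ref{lem:jordan} and \ref{lem:codim}.

For (ii), apply lemma \ref{lem:jordan} with $X_0=I$. The space $\mathcal J$ is closed under $X\circ X'=XX'+X'X$. It contains all polynomials in the given diagonal matrix, hence the matrix units $E_{ii}$. If $X\in V$ has no zero entry and $i\ne j$, then $E_{ii}\circ(E_{jj}\circ X)=X_{ij}(E_{ij}+E_{ji})$. So $\mathcal J=\Sym$. The hypotheses of lemma \ref{lem:jordan} say that certain polynomials in a basis of $V$ do not all vanish. They therefore define a Zariski open set, which is nonempty for $m\ge3$ by this example.

For the negative statements, let $V$ be any linear space of block diagonal matrices $\diag(X_{11},X')$ on which $X_{11}$ is not identically zero. Put $\psi(k)=(1+k)^{1/4}$, so that \eqref{eq:series} converges for $n\ge2$. For $X\in V$, the sum over the unit cube is the product of a theta sum in one variable and a theta sum in $n-1$ variables. By Parseval's identity in $\bm y$, the supremum of the second factor is $\gg M^{(n-1)/2}$. By theorem \ref{thm:main}(ii) for $n=1$, the supremum of the first factor is not $O(M^{1/2}\psi(\log M))$ for almost every $X_{11}$. So \eqref{eq:bound} fails almost everywhere on $V$. The space of all such block diagonal matrices has codimension $n-1$, which completes (i). A space as in (iii) can be diagonalised by a real change of basis, which proves (iii).\qed

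\subsection{Proof of theorem \ref{thm:dim}}

Let $0<\alpha'<\alpha$. By lemmas \ref{lem:mono} and \ref{lem:upper}, $\theta_{\mathcal B}\ll(J+1)^n\Psi(X,2^JI)$ for $M\le2^J$. So \eqref{eq:alpha} implies that
\begin{equation}\label{eq:high}
D(\Gamma u(X)a_t)\ge2^{2\alpha't}
\end{equation}
for infinitely many integers $t$. By \eqref{eq:cont}, the left side changes by a bounded factor when $X$ moves by $O(2^{-t})$. The same is true when $u(X)$ is replaced by $u(X)g$, with $g$ in a compact neighbourhood of the identity in the lower block triangular subgroup. The map $(X,g)\mapsto u(X)g$ is a diffeomorphism onto an open subset of $G$. Hence, by \eqref{eq:vol} and the invariance of $\mu$, the $2^{-t}$-neighbourhood of the set \eqref{eq:high} has measure $O(2^{-(n+1)\alpha't})$ in any fixed cube. The part of that set in the cube is thus covered by $O(2^{(N-(n+1)\alpha')t})$ cubes of side $2^{-t}$. Letting $\alpha'\to\alpha$ gives the upper bound.

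For the lower bound we may assume that $\alpha<n/2$. Corollary \ref{cor:manifold} with $V=\Sym$ and Chebyshev's inequality show that, for almost every $X$, the points $\Gamma u(X)a_t$ enter any given nonempty open set infinitely often. We take a small neighbourhood of the coset of $\left(\begin{smallmatrix}0&-I\\I&0\end{smallmatrix}\right)$. Then for infinitely many $M=2^{t/2}$ there is a lower block row $(C\ \ C')$ of an element of $\Gamma$ with
\[
\|M^{-1}C-I\|\le\tfrac12,\qquad\|X-X_*\|\le M^{-2},\qquad X_*=-C^{-1}C' .
\]
Consider all triples $(M,C,C')$ with $M=2^{t/2}$, $\|M^{-1}C-I\|\le\frac12$ and $\|X_*\|\le M$. There are finitely many for each $M$, and the limsup set of the balls $B(X_*,M^{-2})$ has full measure.

The mass transference principle of Beresnevich and Velani \cite{BV} states that if $r_i\to0$, $0<\sigma<1$ and the limsup set of balls $B(x_i,r_i^\sigma)$ in $\R^N$ has full measure, then that of the balls $B(x_i,r_i)$ has dimension at least $\sigma N$. We take $\sigma=1-2\alpha/n$ and $M_1=M^{1/\sigma}$. The set of $X$ lying in infinitely many of the balls $B(X_*,M_1^{-2})$ then has dimension at least $\sigma N=N-(n+1)\alpha$. For $X$ in such a ball, \eqref{eq:Psi} gives
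\[
\Psi(X,M_1I)\ge\big|\det C\,\det(X-X_*+\mathrm iM_1^{-2}I)\big|^{-\frac12}\gg M^{-\frac n2}M_1^n=M_1^{\frac n2+\alpha}.
\]
By lemma \ref{lem:lower}, every $X$ in this set satisfies \eqref{eq:alpha}.\qed

\end{document}
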